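\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\dist}{dist}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bw}{\boldsymbol{w}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Uniform Spanning Tree and Its Branches\\ in Arbitrary Topological Polygons}
\author{Claude}
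\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uniform spanning tree in a topological polygon with $N$ wired and $N$ free boundary arcs. Liu and Wu found the scaling limit of one branch, stopped at the first wired arc it meets, on the square lattice and for a $C^1$ boundary. We remove these restrictions. In every bounded simply connected domain, under Carath\'eodory convergence, and on every lattice with an orthogonal dual, all branches between the wired arcs converge jointly. Their starting points have an explicit Coulomb gas density, and given these points the branches are $\SLE_2(\rho)$ curves. The rest of the tree converges as well: in conformal coordinates, its Peano curves tend to conditionally independent $\SLE_8$ curves. For $N=1$, this removes the smoothness assumption from the theorem of Lawler, Schramm and Werner on the Peano curve.
\end{abstract}

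\section{Introduction}

This article concerns the scaling limit of the uniform spanning tree (UST), and of its loop-erased random walk (LERW) branches, under alternating boundary conditions. By a polygon $(\Omega;x_1,\ldots,x_{2N})$ we mean a bounded simply connected domain with $2N$ distinct prime ends in counterclockwise order. Nothing is assumed about $\partial\Omega$. The arcs $A_i=(x_{2i-1}x_{2i})$ are wired and the other $N$ arcs are free. Liu and Wu~\cite{LW} found the limit of the branch from $A_1$ towards $A_N$, stopped at the first wired arc it meets. They work on the square lattice, and they assume that $\partial\Omega$ is a $C^1$ Jordan curve to which the discrete boundaries converge uniformly. Our goal is the limit of the entire tree without these assumptions. The statement needs three definitions.

The first is the class of lattices. A \emph{$\delta$-lattice} is a locally finite tiling of $\C$ by convex polygons of diameter at most $\delta$, with conductances $c(e)>0$ on the edges, together with a dual tiling of the same kind. The dual vertex $z_f$ lies within distance $\delta$ of the face $f$. For an edge $e$ from $e^-$ to $e^+$, with $f$ on its left and $f'$ on its right, we require
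\begin{equation}\label{eq:ortho}
z_f-z_{f'}=\ii\,c(e)\,(e^+-e^-).
\end{equation}
So $e$ is orthogonal to its dual edge $e^*$, and $c(e)=|e^*|/|e|$. Up to a constant factor in $\delta$, examples are $\delta\Z^2$, all isoradial graphs, circle-packed triangulations, and Delaunay graphs of $\delta$-dense point sets. There is no bound on angles, degrees or conductances, and the lattices for different $\delta$ need not be related.

The second is the convergence of polygons. A discrete polygon is a bounded simply connected domain $\Omega^\delta$ whose boundary is a union of edges, with $2N$ marked boundary vertices. Boundary vertices and edges are counted as prime ends, so slits are allowed. We assume only \emph{Carath\'eodory convergence}: the domains $\Omega^\delta$ are uniformly bounded, and there are conformal maps $\psi_\delta:\U\to\Omega^\delta$ and $\psi:\U\to\Omega$ from the unit disc such that
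\begin{equation}\label{eq:cara}
\psi_\delta\to\psi\ \text{ locally uniformly},\qquad \psi_\delta^{-1}(x_k^\delta)\to\psi^{-1}(x_k)\quad\text{for }1\le k\le 2N.
\end{equation}
Curves are compared in the uniform distance, minimized over increasing reparameterizations.

The third is the tree. Let $\LT^\delta$ be a spanning tree of $\Omega^\delta$ containing all wired arcs, chosen with probability proportional to $\prod_{e\in\LT^\delta}c(e)$. We still call it the UST. For $i<N$, the \emph{branch} $\gamma_i^\delta$ follows the path of $\LT^\delta$ from $A_i^\delta$ to $A_N^\delta$, from its last vertex in $A_i^\delta$ to its first vertex in another wired arc. These $N-1$ branches contain all paths between wired arcs, in particular the whole path from $A_1^\delta$ to $A_N^\delta$. The \emph{Peano curve} $\eta_k^\delta$, for $1\le k\le N$, is the part of the contour of $\LT^\delta$ that runs from $x_{2k}^\delta$ to $x_{2k+1}^\delta$ and faces the free arc between them. Here $x_{2N+1}=x_1$.

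Fix any conformal map $\varphi$ from $\Omega$ onto the upper half-plane $\HH$ for which the points $y_k=\varphi(x_k)$ satisfy $y_1<\cdots<y_{2N}$, and put $\Pi(z)=\prod_k(z-y_k)$. Loewner chains are written $\partial_tg_t=2/(g_t-W_t)$.

\begin{theorem}\label{thm:branches}
Let $N\ge2$, and suppose that discrete polygons on $\delta$-lattices converge to $(\Omega;x_1,\ldots,x_{2N})$ as in~\eqref{eq:cara}. Then $(\gamma_1^\delta,\ldots,\gamma_{N-1}^\delta)$ converges in law as a tuple of curves in the plane, jointly with its preimage under $\psi_\delta$. In the limit, each $\varphi(\gamma_i)$ is a simple curve that meets $\R$ only at its two ends. The following properties determine the limit law.
\begin{enumerate}[label=(\arabic*)]
\item The starting points $w_i\in(y_{2i-1},y_{2i})$ of the curves $\varphi(\gamma_i)$ have joint density proportional to
\begin{equation}\label{eq:density}
\prod_{1\le i<j\le N-1}|w_j-w_i|\ \prod_{i=1}^{N-1}|\Pi(w_i)|^{-1/2}.
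\end{equation}
\item Given $\bw=(w_1,\ldots,w_{N-1})$, the curve $\varphi(\gamma_i)$ is the $\SLE_2(\rho)$ from $W_0=w_i$ with
\begin{equation}\label{eq:sde}
\ud W_t=\sqrt2\,\ud B_t+b_t\,\ud t,\qquad b_t=\sum_{j\ne i}\frac{2}{W_t-g_t(w_j)}-\sum_{k=1}^{2N}\frac1{W_t-g_t(y_k)},
\end{equation}
run until it swallows $y_{2i-1}$ or $y_{2i}$. At that time it ends on another wired arc $A_j$.
\item Given $\bw$ and $\gamma_i$, view each component of $\Omega\setminus\gamma_i$ as a polygon in which $\gamma_i$ and the adjacent parts of $A_i$ and $A_j$ form one wired arc. The target is $A_N$ if this is still one of the arcs, and the new arc otherwise. Every other wired arc carries one of the points $w_k$, $k\neq i$. The branches from these points are sampled by (2) and (3), independently in the two polygons. A branch that ends on $\gamma_i$ is then continued along $\gamma_i$.
\end{enumerate}
\end{theorem}

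\begin{theorem}\label{thm:tree}
Let $N\ge1$, under the same assumptions. The preimages under $\psi_\delta$ of the branches and of the Peano curves converge jointly in law. Given the limiting branches, the limiting Peano curves are independent chordal $\SLE_8$ curves in the $N$ complementary components. If $\psi_\delta\to\psi$ uniformly on $\ov\U$, the convergence also holds in the plane. This is the case when $\partial\Omega$ is any Jordan curve and the discrete boundary arcs converge as curves.
\end{theorem}

The proof has four parts.
\begin{itemize}
\item Section~\ref{sec:harm} gives estimates for discrete harmonic functions up to the boundary. They rest only on cutoff functions of small energy. Such functions survive conformal maps, cutting and planar duality.
\item Section~\ref{sec:start} obtains~\eqref{eq:density} from the matrix-tree theorem.
\item Section~\ref{sec:loewner} conditions on all starting points, which makes the martingale observable algebraic. In earlier work, smoothness enters through Schramm's argument~\cite[Theorem~11.1]{Sch} that keeps the branches away from the free boundary. We proceed in the opposite order. We derive the Loewner equation up to the first boundary hit, and then deduce from it that the free boundary is not hit.
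\item Section~\ref{sec:peano} treats branches from interior points. It then traps short pieces of the Peano curve between primal and dual branches.
\end{itemize}

Theorem~\ref{thm:branches} extends the main theorem of~\cite{LW}, and the case $N=2$ due to Han, Liu and Wu~\cite{HLW}. Since our limit is conformally invariant, their description of $\gamma_1$ holds in every polygon. For $N\ge3$, the process of~\cite{LW} is not an $\SLE_2(\rho)$. We see that it is a mixture of such processes, obtained by averaging over $w_2,\ldots,w_{N-1}$. We do not obtain a rate of convergence, and we do not treat arcs that are wired to each other outside the domain.

We close the introduction with the other results closest to ours, and with the ideas we take from them.
\begin{itemize}
\item Lawler, Schramm and Werner~\cite[Theorem~1.3]{LSW} proved that the Peano curve converges to $\SLE_8$ for $N=1$, on $\delta\Z^2$, in $C^1$ Jordan domains. We use this for one reference sequence, to identify our limit. Liu, Peltola and Wu~\cite{LPW} treat general $N$ and all planar wirings, again in $C^1$ domains. The expression~\eqref{eq:density} is of the form of the Coulomb gas integrands in~\cite{Dub,LPW}.
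\item Berestycki and Liu~\cite{BL} condition each branch to start at an endpoint of its arc, and describe the whole limiting tree by flow lines of a Gaussian free field. Equation~\eqref{eq:sde} is the counterpart of that description for starting points inside the arcs. They allow general graphs, but assume $C^1$ free arcs, bounded vertex density, a crossing estimate, and an invariance principle for the reflected walk. In~\cite{BLLP}, Vandermonde densities appear for branches crossing an annular domain whose free boundary is analytic.
\item For LERW with absorbing boundary, see~\cite{LSW,Zhan,YY}. Our bound on the Poisson kernel uses a maximum principle argument in the spirit of~\cite{YY,CS}, and replaces the boundary Harnack principle of~\cite{CW}. The length-area method on lattices satisfying~\eqref{eq:ortho} follows~\cite{GJN,BP}. We exclude double points by Schramm's quasi-loop argument~\cite{Sch}.
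\end{itemize}

\section{Discrete harmonic functions up to the boundary}\label{sec:harm}

Throughout, $\delta$ tends to $0$ along a sequence. Statements are meant for small $\delta$, and constants do not depend on $\delta$. We use standard facts on networks and spanning trees from~\cite{LP}.

\subsection{Admissible networks}

A \emph{disc network} is a finite graph $G$ drawn in $\ov\U$, with positive conductances, such that $\partial\U$ is a cycle of $G$ and the faces are Jordan domains. Its dual $G^*$ has one vertex in each face and one in the middle of each boundary edge. The dual edge $e^*$ has conductance $1/c(e)$ and is oriented from the right of $e$ to its left.

We write $du(e)=u(e^+)-u(e^-)$ and $\LE(u)=\sum_ec(e)\,du(e)^2$. The energy of a function on the faces is defined in the same way, using the dual edges between faces. A function $u^*$ on $G^*$ is \emph{conjugate} to $u$ if $du^*(e^*)=c(e)\,du(e)$. Harmonicity and random walk refer to the conductances of $G$, so the walk is reflected at the boundary. Balls are intersected with $\ov\U$.

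A sequence $(G^\delta)$ of disc networks is \emph{admissible} if it has the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item The largest diameter of a face tends to $0$.
\item For all $R,\eta>0$ there is $r>0$ such that, for small $\delta$ and all $\zeta$, there are $[0,1]$-valued \emph{cutoffs} $\chi$ on the vertices and $\chi^*$ on the faces, with energy at most $\eta$. They equal $1$ on the vertices and faces meeting $B(\zeta,r)$, and $0$ on those not contained in $B(\zeta,R)$.
\item Suppose that, on some open disc in $\U$ and along a subsequence, conjugate pairs of bounded energy converge uniformly to continuous functions $u,u^*$. Then $u+\ii u^*$ is holomorphic.
\end{enumerate}
Taking a maximum over a finite cover, (A2) gives cutoffs of energy at most $C(r,R)$ for any fixed $r<R$.

Admissibility is preserved by duality. Indeed, complete $G^*$ to a disc network by adding the arcs of $\partial\U$ as edges, with conductances that tend to $0$ fast enough. Extend $\chi^*$ to each boundary vertex of $G^*$ by its value at the adjacent face. Then $\chi$ and $\chi^*$ exchange roles.

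\begin{lemma}\label{lem:lattice}
Every sequence of $\delta$-lattices satisfies (A1)--(A3) in the plane.
\end{lemma}
\begin{proof}
Property (A1) is part of the definition. By~\eqref{eq:ortho}, there is a convex function that is affine with gradient $z_f$ on each face $f$. Every $\xi\in e^*$ is a subgradient of it at every $x\in e$. Subgradients satisfy $\langle x-x',\xi-\xi'\rangle\ge0$, so $x+\xi$ determines $x$ (this is Minty's parameterization). Hence the rectangles $e+e^*$ have disjoint interiors, and
\begin{equation}\label{eq:area}
\sum_{e\cap B(p,s)\neq\emptyset}|e|\,|e^*|\le Cs^2\qquad\text{for }s\ge\delta.
\end{equation}
Let $\lambda$ equal $1$ on $B(p,2r)$, vanish outside $B(p,R/2)$, and be affine in $\log|z-p|$ in between. We have $c(e)|e|^2=|e^*|^2/c(e)=|e||e^*|$. Summing~\eqref{eq:area} over dyadic annuli, the restrictions of $\lambda$ to primal and to dual vertices have energy at most $C/\log(R/r)$. This is (A2).

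For (A3), let $\phi$ be a test function and let $v^*$ be the dual face of a vertex $v$. Summation by parts and Stokes' formula give
\begin{align*}
\sum_e du^{*\delta}(e^*)\int_e\phi\,\ud z&=\sum_fu^{*\delta}(f)\oint_{\partial f}\phi\,\ud z\longrightarrow2\ii\int u^*\,\bar\partial\phi,\\
\sum_e du^{\delta}(e)\int_{e^*}\phi\,\ud z&=-\sum_vu^{\delta}(v)\oint_{\partial v^*}\phi\,\ud z\longrightarrow-2\ii\int u\,\bar\partial\phi.
\end{align*}
By~\eqref{eq:ortho}, the second sum is $\ii$ times the first, up to an error $O(\delta\sum|du^\delta(e)||e^*|)$, summed over edges near the support of $\phi$. By Cauchy--Schwarz and~\eqref{eq:area}, the error is $O(\delta)$. Thus $\int(u+\ii u^*)\bar\partial\phi=0$, and Weyl's lemma applies.
\end{proof}

\begin{lemma}\label{lem:sub}
Consider a sequence of $\delta$-lattices, or an admissible sequence of disc networks. Let $\Omega^\delta$ be uniformly bounded simply connected domains whose boundaries are unions of edges. Suppose that conformal maps $\psi_\delta:\U\to\Omega^\delta$ converge locally uniformly to a conformal map. Then the pullbacks of the graphs by $\psi_\delta$ form an admissible sequence.
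\end{lemma}
\begin{proof}
We use Wolff's lemma~\cite[Proposition~2.2]{Pom}. For a bounded conformal map, any center, and $r<1$, it gives a radius $s\in(r,\sqrt r)$ such that the image of the circle of radius $s$ has length at most $C/\sqrt{\log(1/r)}$. Applied to $\psi_\delta$ and to $\psi_\delta^{-1}$, it has two consequences, both uniform in $\delta$.
\begin{enumerate}[label=(\alph*)]
\item For small $r$ and each $\zeta$, there is $s\in(r,\sqrt r)$ such that $\sigma=\psi_\delta(\U\cap\partial B(\zeta,s))$ has small diameter.
\item A connected subset of $\Omega^\delta$ of small diameter has a small preimage. Indeed, it is either close to $\psi_\delta(0)$, or separated from this point by a circular arc with a short preimage.
\end{enumerate}
Now (A1) follows from (b), and (A3) follows from the convergence of $\psi_\delta$.

For (A2), fix $R$ and $\eta$. Choose $\rho$ so that connected sets of diameter at most $4\rho$ have preimages of diameter less than $R/2$. Let $\ell$ be the inner radius given by (A2) in the ambient graph for $\rho$ and $\eta/2$. Choose $r<R^2/16$ so that $\sigma\subset B(p,\ell/2)$ for some $p\in\sigma$, and let $\lambda$ be the ambient cutoff centered at $p$. Let $U$ be the closure of the preimage of the component of $\Omega^\delta\cap B(p,2\rho)$ containing $\sigma$.

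Set $\chi=1$ on $\ov B(\zeta,s)$, $\chi=\lambda\circ\psi_\delta$ on the rest of $U$, and $\chi=0$ elsewhere. The rule changes only along edges that meet $\sigma$, where $\lambda=1$, or $\partial B(p,2\rho)$, where $\lambda=0$. Hence $|d\chi|\le|d\lambda|$ on every edge. Each ambient edge occurs at most twice, so $\LE(\chi)\le\eta$. The same construction works for faces.
\end{proof}

An \emph{admissible polygon} is an admissible sequence with $2N$ marked boundary vertices that converge to distinct points. By Lemma~\ref{lem:sub}, the polygons of Section~1 become admissible when pulled back to $\U$. From now on we work with an arbitrary admissible polygon. We keep the notation $x_k$ and $A_i$, write $\varphi$ for the map from $\U$ to $\HH$, and often drop the index $\delta$.

The following consequence of~\cite[Corollary~2.4]{Pom} and Lemma~\ref{lem:sub} will be used repeatedly.
\begin{itemize}
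\item[(C)] Cut $\U$ along simple lattice paths that meet $\partial\U$ exactly at one end, or exactly at both ends. Suppose that they converge to a simple curve of the same kind. Then the Riemann maps onto each remaining component converge uniformly on $\ov\U$, and each component gives an admissible sequence.
\end{itemize}

\subsection{Energy estimates}

We use the maximum principle in this form. If $u$ is harmonic on a proper subset $D$ of the vertices and $x\in D$, then there is a path from $x$ to the complement of $D$ on which $u\ge u(x)$. There is also one on which $u\le u(x)$.

Next, suppose that $u$ is harmonic at every vertex where $\chi u\ne0$. Summation by parts gives Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
\LE(\chi u)=\sum_ec(e)\,u(e^+)u(e^-)\,d\chi(e)^2\le\LE(\chi)\max u^2,
\end{equation}
where the maximum is over the ends of the edges with $d\chi\neq0$.

\begin{lemma}\label{lem:osc}
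Let $R<1$, and let $\eta,r$ be as in (A2). Suppose that two paths join $B(\zeta,r)$ to the complement of $B(\zeta,R)$, with $u\ge a$ on one and $u\le b<a$ on the other. Then $(a-b)^2\le\eta\sum c(e)\,du(e)^2$, where the sum is over the non-boundary edges in $B(\zeta,R)$.
\end{lemma}
\begin{proof}
For $t\in(0,1)$, let $\Gamma_t$ be the union of the edges between a face with $\chi^*>t$ and a face with $\chi^*\le t$. It lies in $B(\zeta,R)$ and separates $B(\zeta,r)$ from the complement of $B(\zeta,R)$. These two sets are connected, so by unicoherence of the disc a single component of $\Gamma_t$ separates them. Both paths meet this component. Hence $a-b\le\sum_{e\subset\Gamma_t}|du(e)|$. Integrating over $t$ gives $a-b\le\sum_e|du(e)||d\chi^*(e^*)|$, and Cauchy--Schwarz concludes.
\end{proof}

\begin{lemma}\label{lem:est}
Fix $R,\eta>0$. There are $c,r>0$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
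\item If $K_0,K_1$ are connected sets of vertices of diameter at least $R$, every function equal to $0$ on $K_0$ and to $1$ on $K_1$ has energy at least $c$.
\item (Beurling estimate.) If a connected set $K$ meets $B(x,r)$ and leaves $B(x,R)$, then the walk from $x$ hits $K$ before leaving $B(x,R)$ with probability at least $1-\eta$.
\item (Harnack inequality.) If $u\ge0$ is harmonic in $B(\zeta,R)$, then $\max_{B(\zeta,r)}u\le2\min_{B(\zeta,r)}u$.
\end{enumerate}
Part (2) also holds for $\delta$-lattices in the plane.
\end{lemma}
\begin{proof}
(1) The minimizer $u$ is harmonic off $K_0\cup K_1$. The paths given by the maximum principle can be continued inside $K_0$ or $K_1$ until they leave any ball of radius $R/3$. By Lemma~\ref{lem:osc}, the oscillation of $u$ on balls of some fixed radius is at most $\LE(u)^{1/2}$. A bounded chain of such balls joins $K_0$ to $K_1$, so $1\le C\LE(u)^{1/2}$.

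(2) Let $u(y)$ be the probability that the walk from $y$ leaves $B(x,R)$ before hitting $K$. By~\eqref{eq:cacc}, its energy in $B(x,R/2)$ is at most $C(R)$. It vanishes on $K$. If $u(x)>0$, there is a path from $x$ out of $B(x,R)$ on which $u\ge u(x)$. By Lemma~\ref{lem:osc}, $u(x)\le\eta$ for small $r$. The same proof works in the plane.

(3) There is a path from $B(\zeta,r)$ out of $B(\zeta,R)$ on which $u\ge\max_{B(\zeta,r)}u$. For small $r$, part (2) shows that the walk from any vertex of $B(\zeta,r)$ hits this path before leaving $B(\zeta,R)$ with probability at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $B$ be a small ball containing at most one marked point. Let $u^\delta$ be uniformly bounded in $B$, harmonic at the non-wired vertices of $B$, and constant on the wired ones. Along a subsequence, $u^\delta$ and suitable conjugates converge locally uniformly in $B$, up to $\partial\U$, to $\Re f$ and $\Im f$. The function $f$ is continuous in $B$ and holomorphic in $B\cap\U$. Moreover, $\Re f$ is constant on the wired part of $B\cap\partial\U$, and $\Im f$ is constant on the free part.
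\end{lemma}
\begin{proof}
Subtract the value on the wired vertices. By~\eqref{eq:cacc}, the energies are locally bounded in $B$. A path given by the maximum principle either leaves $B$, or reaches the wired arc and can be continued along it out of $B$. So Lemma~\ref{lem:osc} gives asymptotic equicontinuity.

Harmonicity at the non-wired vertices shows that a conjugate exists and is constant on the dual vertices of the free arc. The conjugate is harmonic at the faces. It is also harmonic at the dual vertices on wired edges, since $du^\delta=0$ on these edges. It has the same local energy as $u^\delta$. The same argument therefore applies to it in the completed dual network, with the free arc in place of the wired one. The Arzel\`a--Ascoli theorem and (A3) finish the proof.
\end{proof}

\subsection{Poisson kernel near a wired arc}\label{subsec:poisson}

Let $w$ be an interior point of a wired arc $A$. Let $v^\delta\to w$ be non-wired vertices adjacent to $A^\delta$. Let $P^\delta$ be the Green function with pole $v^\delta$ that vanishes on all wired arcs, normalized so that unit current enters at $v^\delta$. Denote by $M^\delta(r)$ the maximum of $P^\delta$ outside $B(w,r)$.

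\begin{lemma}\label{lem:poisson}
For every $r>0$ and every compact $K\subset\U$, we have $M^\delta(r)\le C\min_KP^\delta$.
\end{lemma}
\begin{proof}
We may assume that $r$ is small and that $M=M^\delta(r)>0$. By the maximum principle, there is a path $\pi$ from $v$ to the complement of $B(w,r)$ on which $P\ge M$. Stop it at its first exit from this ball. Fix $s>0$, small compared with $r$. By the Harnack inequality, it suffices to find a vertex $y$ with $|y|\le1-s$ and $P(y)\ge M/2$.

If $\pi$ contains a vertex with $|y|\le1-s$, we are done. Otherwise, join $v$ to $A$ by an edge, and join the other end of $\pi$ to $A$ by a radial segment. The resulting curve stays close to $\partial\U$ and separates $0$ from a subarc of $A$ of length about $r$. Let $\zeta$ be the midpoint of this subarc, and let $y$ be a vertex near $(1-2s)\zeta$. For small $s$, the Beurling estimate shows that the walk from $y$ hits $A$ before leaving $B(y,r/4)$ with probability at least $1/2$. On this event it hits $\pi$ first. Hence $P(y)\ge M/2$.
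\end{proof}

\begin{lemma}\label{lem:critical}
Suppose in addition that $M^\delta(r)>0$ for some fixed $r$. Let $u^\delta$ be as in Lemma~\ref{lem:compact} in a ball around $w$, with limit $u$. If $u^\delta(v^\delta)$ equals the value of $u^\delta$ on $A^\delta$, then $\nabla u(w)=0$.
\end{lemma}
\begin{proof}
We may assume that $u^\delta=0$ on $A^\delta$. Then $u$ extends harmonically across $A$. Suppose that the inward derivative of $u$ at $w$ is nonzero, say positive.

Let $K$ be the set of vertices of the faces meeting $B(0,1/2)$. Let $h^\delta$ be the probability of hitting $K$ before the wired arcs. Along a subsequence, $h^\delta$ converges near $w$ to a harmonic function $h$ that vanishes on $A$. For small $r$ and $\eps$, we have $u\ge\eps h$ on $B(w,2r)$. Let $q$ be the probability that the walk from $v$ leaves $B(w,r)$ before hitting $A$. Optional stopping for $u^\delta-\eps h^\delta$ gives
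\[
0=u^\delta(v)\ge\eps h^\delta(v)-o(1)\,q.
\]
Put $M=M^\delta(r/2)>0$. We reach a contradiction by showing that $h^\delta(v)\ge cM$ and $q\le CM$.

The function $h^\delta$ is the potential of a positive measure on $K$ of mass $\LE(h^\delta)$. By symmetry of the Green function, $h^\delta(v)\ge\LE(h^\delta)\min_KP$. This is at least $cM$ by Lemmas~\ref{lem:est}(1) and~\ref{lem:poisson}.

Let $P_r\le P$ be the Green function that also vanishes outside $B(w,r)$. Then $q$ is at most the current of $P_r$ into the complement of $B(w,r)$. Let $\phi$ equal $1$ on $B(w,2r/3)$, vanish outside $B(w,r)$, and be harmonic at all other vertices, wired or not. The maximum principle gives $P_r\le M\phi$ outside $B(w,r/2)$. Hence $q\le M\LE(\phi)\le CM$.
\end{proof}

\section{Loop-erased random walk branches: the starting points}\label{sec:start}

The aim of this section is part (1) of Theorem~\ref{thm:branches}.

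\begin{proposition}\label{prop:start}
In an admissible polygon with $N\ge2$, the images under $\varphi$ of the starting points of the branches converge in law to the density~\eqref{eq:density}.
\end{proposition}

We first describe the functions that can arise from Lemma~\ref{lem:compact}. The branch of $\sqrt\Pi$ in $\HH$ is chosen positive on $(y_{2N},\infty)$. It is real on the free arcs and imaginary on the wired arcs.

\begin{lemma}\label{lem:form}
Let $f$ be holomorphic in $\HH$ and continuous up to the boundary, including $\infty$. Suppose that $\Re f$ is constant on each wired arc and $\Im f$ is constant on each free arc. Then $f'\sqrt\Pi$ is a real polynomial of degree at most $N-2$.

Suppose instead that these conditions hold except at one point $a\in(y_{2N-1},y_{2N})$, where $\Re f$ is bounded and jumps from $1$ to $0$. Then $(z-a)f'\sqrt\Pi$ is a polynomial of degree at most $N-1$, and $f'$ has residue $1/(\pi\ii)$ at $a$.
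\end{lemma}
\begin{proof}
By reflection, $f$ is analytic across each open arc, and $f'\sqrt\Pi$ is real there. Near $y_k$, the function $(f-f(y_k))^2$ is real on $\R$, with opposite signs on the two sides. It is therefore analytic, and it vanishes identically or to odd order. So $f'\sqrt\Pi$ is bounded near $y_k$. At $\infty$ we have $f'=O(z^{-2})$. The first claim follows from Liouville's theorem.

In the second case, $\Re f-\frac1\pi\arg(z-a)$ is bounded near $a$ and vanishes on both sides of $a$. So it extends harmonically across $a$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
Contract each wired arc to a vertex and orient the tree towards $A_N$. The edge leaving $A_i$ is the first edge of $\gamma_i$. For $j<N$, let $h_j$ equal $1$ on $A_j$, vanish on the other wired arcs, and be harmonic elsewhere. For a subarc $I$ of a wired arc, let $\Phi_j(I)$ be the current of $h_j$ out of the vertices of $I$.

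Fix subarcs $I_i\subset A_i$, and allow the vertex $A_i$ to use only outgoing edges that start in $I_i$. By the directed matrix-tree theorem, the weight of the allowed trees is the determinant of the corresponding Laplacian with the row and column of $A_N$ removed. Take the Schur complement with respect to the non-wired vertices. The weight becomes $\det[\Phi_j(I_i)]$ times a factor that does not depend on the $I_i$. Hence
\[
\PP[\gamma_i\text{ starts in }I_i\text{ for all }i<N]=\frac{\det[\Phi_j(I_i)]_{i,j<N}}{\det[\Phi_j(A_i)]_{i,j<N}}.
\]

Up to a common sign, $\Phi_j(I)$ is the increment of the conjugate $h_j^*$ along $I$. By Lemmas~\ref{lem:compact} and~\ref{lem:form}, along a subsequence $h_j+\ii h_j^*$ converges uniformly to a function $f_j$. In $\HH$ we have $f_j'=p_j/\sqrt\Pi$, where $\deg p_j\le N-2$. The values of $\Re f_j$ on the wired arcs show that $p_1,\ldots,p_{N-1}$ are linearly independent. Therefore $\det[p_j(w_i)]$ is a nonzero multiple of $\prod_{i<j}(w_j-w_i)$.

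By multilinearity, the numerator above converges to a fixed nonzero multiple of the integral of~\eqref{eq:density} over $\prod_i\varphi(I_i)$. The same holds for the denominator, with $I_i=A_i$.
\end{proof}

If $\gamma_i$ ends on $A_j$, its endpoint is the starting point of the branch from $A_j$ when $A_i$ is taken as the target. So the limit laws of the endpoints have no atoms either. In particular, both ends of a limiting branch lie in open wired arcs.

\section{Loop-erased random walk branches: the Loewner chain}\label{sec:loewner}

This section identifies the law of one branch and then completes the proof of Theorem~\ref{thm:branches}.

\begin{proposition}\label{prop:loewner}
In an admissible polygon with $N\ge2$, the starting points and the branch $\gamma_i^\delta$ converge jointly in law. The limit $\gamma_i$ is a simple curve that meets $\partial\U$ only at its ends, and it satisfies part (2) of Theorem~\ref{thm:branches}.
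\end{proposition}

Section~\ref{subsec:tight} proves tightness, Section~\ref{subsec:obs} computes the observable, and Section~\ref{subsec:sde} proves the proposition. Limit curves are parameterized so that they are constant on no interval.

\subsection{Tightness}\label{subsec:tight}

\begin{lemma}\label{lem:tight}
Let $A$ be a wired arc. Let $S$ be a second wired arc, or a vertex converging to a point of $\U$, and suppose that nothing else is wired. Then the paths $\gamma^\delta$ of the tree from $S$ to $A$ are tight. Almost surely, a subsequential limit meets $\ov A$ only at its end and has no double point in $\U$.
\end{lemma}
\begin{proof}
By Wilson's algorithm, $\gamma^\delta$ is the loop-erasure of the walk $X$ started at $S$ and stopped at $A$, on the graph with $S$ contracted. After its last visit to $S$, the walk visits the vertices of $\gamma^\delta$ in order.

\emph{Crossings.} Let $H$ be the potential of the unit current from $S$ to $A$, with $H=0$ on $A$. For a vertex $x$ with $m=H(x)>0$, the set $\{H\ge m\}$ is connected and contains $S$ and $x$. The function $\min(H,m)/m$ has energy at most $1/m$. By Lemma~\ref{lem:est}(1), $H(x)\le C(\rho)$ whenever $S\cup\{x\}$ has diameter at least $\rho$.

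Let $p$ denote the transition probabilities. The expected number of times that $X$ runs through a path $(z_0,\ldots,z_k)$, without an intermediate visit to a contracted arc, is at most
\[
H(z_0)\,c(z_0z_1)\prod_{j=1}^{k-1}p(z_j,z_{j+1}).
\]
Sum this over the crossings of a fixed annulus in one direction. The result is at most the effective conductance across the annulus, times the maximum of $H$ on the starting side. The conductance is bounded by (A2), and $H$ is bounded on at least one of the two sides. Crossings in the two directions alternate. So the number of crossings of each fixed annulus by $\gamma^\delta$ is tight, and so is the number of crossings by $X$ if the annulus avoids $\partial\U$.

It follows that, for each $\rho$, the number of pieces of diameter at most $\rho$ needed to partition $\gamma^\delta$ is tight. This is the compactness criterion of Aizenman and Burchard~\cite{AB}.

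\emph{The end.} Fix $\rho>0$ and stop $X$ when it first comes within $\eps$ of $A$. By the Beurling estimate, it then hits $A$ before moving a distance $\rho$, with probability tending to $1$ as $\eps\to0$. The part of $\gamma^\delta$ after its first approach to $A$ lies in this last piece of $X$. Hence a limit meets $\ov A$ only at its end.

\emph{Double points.} Fix concentric balls $B\subset B'$ of radii $r$ and $3r$, with $\ov{B'}\subset\U$. Let $E_\eps$ be the event that $\gamma^\delta$ visits some $a\in B$, then leaves $B'$, and then visits some $b\in B$ with $|a-b|\le\eps$. Let $t_j$ be the time of the $j$th visit of $X$ to $B$, where visits are separated by exits from $B'$.

On $E_\eps$, the last visit to $b$ occurs between some $t_j$ and the next exit from $B'$. Let $x$ be the first vertex of $\gamma^\delta$ after $a$ outside $B'$. The last visit to $x$ precedes $t_j$. So the part of $\gamma^\delta$ up to $x$ is an initial part of the loop-erasure of $X[0,t_j]$, and $X$ avoids it after time $t_j$.

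This loop-erasure has at most $j$ maximal subpaths in $B'$ that meet $B$ and are followed by an exit from $B'$. They are known at time $t_j$. On $E_\eps$, the walk later comes within $\eps$ of the part in $B$ of one of them, and never hits that subpath. For each subpath, the Beurling estimate bounds the probability of this by some $\eta(\eps)$, with $\eta(\eps)\to0$ as $\eps\to0$. Hence, for every $J$,
\[
\PP[E_\eps]\le\PP[t_{J+1}<\infty]+J^2\eta(\eps).
\]
The first term is small for large $J$, by the crossing bound. So $\lim_{\eps\to0}\limsup_\delta\PP[E_\eps]=0$. A double point of the limit in $\U$ would force $E_\eps$, for every $\eps$ and all small $\delta$, for one of countably many pairs of balls.
\end{proof}

\begin{lemma}\label{lem:dom}
Let $\PP_{ij}$ be the law of the tree when only $A_i$ and $A_j$ are wired. For every path $\omega$ from $A_i$ to $A_j$,
\[
\PP[\gamma_i^\delta=\omega]\le\PP_{ij}[\text{the branch from $A_i$ to $A_j$ is }\omega].
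\]
\end{lemma}
\begin{proof}
We may assume that $\omega$ has no wired vertex other than its ends. The law $\PP$ is $\PP_{ij}$ conditioned to contain the edges of the other wired arcs. By the transfer current theorem, the edges form a determinantal process under $\PP_{ij}$, with a symmetric positive semidefinite kernel. Fischer's determinant inequality gives $\PP[\omega\subset\LT]\le\PP_{ij}[\omega\subset\LT]$, which proves the claim.
\end{proof}

Consequently $\gamma_i^\delta$ is tight for every $N$, and its subsequential limits inherit all almost sure properties of the limits for $N=2$. We may apply Lemma~\ref{lem:tight} in both directions. Thus a limit has no double point in $\U$ and meets $\ov{A_i}$ only at its start.

\subsection{Observable}\label{subsec:obs}

Fix a choice of first edges of the $N-1$ branches that has positive probability. Suppose that they converge to interior points of the arcs, with images $w_1,\ldots,w_{N-1}$ in $\HH$. Let $a^\delta$ be a vertex of $A_N^\delta$ whose image converges to $a\in(y_{2N-1},y_{2N})$. Let $u^\delta(x)$ be the conditional probability, given the first edges, that the path from $x$ to $A_N^\delta$ arrives in $(x_{2N-1}^\delta a^\delta)$. Define
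\begin{equation}\label{eq:Q}
Q(z)=\frac{\sqrt{\Pi(z)}}{\prod_j(z-w_j)}.
\end{equation}

\begin{lemma}\label{lem:obs}
The functions $u^\delta$ converge locally uniformly in $\U$ to $\Re f\circ\varphi$, where $\Re f=1$ on $(y_{2N-1},a)$ and
\[
f'(z)=\frac1{\pi\ii}\,\frac{Q(a)}{Q(z)\,(z-a)}.
\]
\end{lemma}
\begin{proof}
Let $v_j$ be the second vertex of $\gamma_j$. Consider the chain that moves as the random walk, jumps to $v_j$ whenever it hits $A_j$ with $j<N$, and stops on $A_N$. By Wilson's algorithm for this chain, $u^\delta(x)$ is the probability that the chain from $x$ stops in $(x_{2N-1}^\delta a^\delta)$. So $u^\delta$ takes values in $[0,1]$ and is harmonic at the non-wired vertices. For $j<N$, it equals $u^\delta(v_j)$ on all of $A_j$.

By Lemma~\ref{lem:compact}, each subsequential limit is $\Re f\circ\varphi$, with $f$ as in the second case of Lemma~\ref{lem:form}. Each $v_j$ is joined to another wired arc through non-wired vertices. Hence Lemma~\ref{lem:critical} applies and gives $f'(w_j)=0$. These $N-1$ zeros and the residue at $a$ determine the polynomial $(z-a)f'\sqrt\Pi$.
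\end{proof}

\subsection{Proof of Proposition~\ref{prop:loewner}}\label{subsec:sde}

Pass to a subsequence, and use a coupling in which the starting points and $\gamma_i^\delta$ converge almost surely. Let $\gamma$ be the limit curve, and let $\tau$ be its first positive hitting time of $\partial\U$. Before $\tau$, the curve is a simple slit. Parameterize $\varphi(\gamma)$ on $[0,\tau)$ by capacity, and let $W$ be its continuous driving function. Let $Q_t$ be the function~\eqref{eq:Q} with $y_k$ replaced by $g_t(y_k)$, with $w_j$ replaced by $g_t(w_j)$ for $j\ne i$, and with $w_i$ replaced by $W_t$.

\emph{Step 1: the martingale.} Let $\tau_\eps$ be the first time at which $\gamma$ is within $\eps$ of $\partial\U\setminus A_i$. Then $\tau_\eps\uparrow\tau$ as $\eps\to0$. For all but countably many $\eps$, the discrete curves stopped by the same rule converge almost surely to $\gamma[0,\tau_\eps]$. Fix such an $\eps$, and fix a small disc $D\subset\U$ within distance $\eps/2$ of $A_N$.

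For $x\in D$, consider the event that the path from a vertex near $x$ to $A_N^\delta$ arrives in $(x_{2N-1}^\delta a^\delta)$. Its conditional probability, given all first edges and the first $n+1$ edges of $\gamma_i^\delta$, is a martingale in $n$ with values in $[0,1]$. Under this conditioning, the tree is the UST of the polygon slit along the first $n$ edges, conditioned on the first edges of its branches. So the martingale is the observable of Section~\ref{subsec:obs} in the slit polygon.

Evaluate it at the first step at which the capacity time reaches $t$ or the stopping rule applies. By (C) and Lemma~\ref{lem:obs}, this value converges almost surely to the continuum observable of the domain slit along $\gamma[0,t\wedge\tau_\eps]$. Test the martingale identity against bounded continuous functions of the starting points and of the stopped curve. By bounded convergence, the continuum observable is a martingale in the filtration generated by $\bw$ and the curve.

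The observable is bounded and harmonic in $x\in D$. By Poisson's formula, its derivative in $x$ is also a martingale. Thus, for $z\in\varphi(D)$,
\[
M_t=\frac{g_t'(z)}{g_t(z)-g_t(a)}\,\frac{Q_t(g_t(a))}{Q_t(g_t(z))}
\]
is a continuous martingale up to $\tau_\eps$.

\emph{Step 2: the driving function.} Put $\alpha=1/(g_t(a)-W_t)$ and $\beta=1/(g_t(z)-W_t)$. Then $M_t$ is $\alpha/\beta$ times a nonvanishing $C^1$ function of $t$. Since $\alpha/\beta$ is a nonconstant M\"obius function of $W_t$, the process $W$ is a semimartingale.

For each marked point $p$, we have $\ud\log(g_t(z)-g_t(p))=2\beta\,\ud t/(W_t-g_t(p))$. So It\^o's formula gives
\begin{equation}\label{eq:ito}
\frac{\ud Q_t(g_t(z))}{Q_t(g_t(z))}=\beta\,(\ud W-b_t\,\ud t)+\beta^2\,(\ud\langle W\rangle-2\,\ud t).
\end{equation}
The same formula holds at $a$, with $\alpha$ in place of $\beta$. The first factor of $M_t$ has logarithmic derivative $2\beta(\alpha-\beta)$. Combining these,
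\[
\frac{\ud M}{M}=(\alpha-\beta)\big[\ud W-b_t\,\ud t+\alpha\,(\ud\langle W\rangle-2\,\ud t)\big].
\]
As $\alpha$ is real and $\beta$ is not, the bracket is the differential of a local martingale. Two different choices of $a$ give different values of $\alpha$ at all times. Hence $\langle W\rangle_t=2t$, and $W-\int b_t\,\ud t$ is a local martingale. By L\'evy's theorem,~\eqref{eq:sde} holds on $[0,\tau)$, with a Brownian motion independent of $\bw$. This is true for every allowed choice of $\varphi$.

\emph{Step 3: the boundary.} First let $N=2$ and $i=1$. Suppose that $\gamma(\tau)$ lies in an open free arc. For one of countably many choices of $\varphi$, the capacity time $\tau$ is finite and exactly one marked point $y\in\{y_1,y_2\}$ is swallowed at time $\tau$. Then $\Xi_t=|g_t(y)-W_t|$ tends to $0$, while the other terms of $b_t$ stay bounded. By~\eqref{eq:sde},
\begin{equation}\label{eq:bessel}
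\ud\Xi_t=\frac{\ud t}{\Xi_t}\pm\sqrt2\,\ud B_t+\theta_t\,\ud t,
\end{equation}
where $\theta$ is adapted and is bounded on the event under consideration. Stop when $|\theta|$ or the time exceeds a constant. By Girsanov's theorem, the stopped process $\Xi/\sqrt2$ is absolutely continuous with respect to a two-dimensional Bessel process, which does not reach $0$. So the event has probability zero.

Thus $\gamma(\tau)\in\ov{A_2}$, and by Lemma~\ref{lem:tight} this point is the end of $\gamma$. For $N=2$, every subsequential limit is therefore simple and meets $\partial\U$ only at its ends. By Lemma~\ref{lem:dom}, the same holds for all $N$.

In particular, $\tau$ is the first time at which $y_{2i-1}$ or $y_{2i}$ is swallowed. Up to this time,~\eqref{eq:sde} has smooth coefficients and a unique solution. Together with Proposition~\ref{prop:start}, this determines the limit law. \qed

\subsection{Proof of Theorem~\ref{thm:branches}}\label{subsec:proof}

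\emph{Convergence in the disc.} We argue by induction on $N$, for all admissible polygons. For $N=1$ there is no branch. For $N\geq2$, use Proposition~\ref{prop:loewner} and a coupling in which $\gamma_i^\delta\to\gamma_i$ almost surely. For small $\delta$, the path $\gamma_i^\delta$ meets $\partial\U$ only at its ends. By (C), it cuts the disc into two admissible polygons, each with fewer than $N$ wired arcs.

Suppose that $\gamma_i^\delta$ ends on $A_j$. Given $\gamma_i^\delta$, the trees in the two polygons are independent USTs, with one extra condition if $j\ne N$. In that case, in the polygon containing $A_N$, the branch from the new arc must start on $A_j$. By Proposition~\ref{prop:start}, this event has positive limiting probability, and its boundary has probability zero. It depends only on the starting points, so it does not change the conditional law of the branches given these points.

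The induction hypothesis gives convergence of the branches in both polygons. The uniform convergence in (C) transfers it to the original disc. The endpoints of these branches have no atoms, so they avoid the two ends of the simple curve $\gamma_i$. Continuing them along $\gamma_i$ is therefore a continuous operation. This proves joint convergence in $\ov\U$, and properties (1)--(3).

\emph{Convergence in the plane.} Since $\psi_\delta\to\psi$ locally uniformly, only the two ends of each branch need attention. Fix $\theta>0$. Consider the part of $\gamma_i^\delta$ after it first comes within $\eps$ of its final arc, and the part before it is last within $\eps$ of $A_i$. We claim that their images under $\psi_\delta$ have diameter at most $2\theta$, with probability tending to $1$ as $\delta\to0$ and then $\eps\to0$.

By Lemma~\ref{lem:dom} and reversal, it suffices to treat the final part for $N=2$. Let $x$ be the first vertex of the walk $X$ within $\eps$ of $A_2$. If $\rho$ is small, and $\eps$ is small given $\rho$, two things hold with high probability. The walk ends at distance more than $3\rho$ from the ends of $A_2$, by Proposition~\ref{prop:start}. Also, after reaching $x$ it stays in $B(x,\rho)$, by the Beurling estimate.

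On these events, $1-|x|=\eps+o(1)$, and the walk ends at its next visit to $\partial\U$. By Koebe's theorem,
\[
\dist(\psi_\delta(x),\partial\Omega^\delta)\le(1-|x|^2)|\psi_\delta'(x)|\le4\dist(\psi(x),\partial\Omega)+o(1).
\]
The right side is uniformly small for small $\eps$, because $\Omega$ is bounded. By the Beurling estimate in the plane, the walk then hits $\partial\Omega^\delta$ before moving a Euclidean distance $\theta$, with high probability. This proves the claim.

Away from its ends, $\gamma_i$ lies in a compact subset of $\U$. So in our coupling the middle part of $\psi_\delta(\gamma_i^\delta)$ converges to that of $\psi(\gamma_i)$. By the claim and Fatou's lemma, $\psi(\gamma_i)$ extends continuously to its ends almost surely, and $\psi_\delta(\gamma_i^\delta)\to\psi(\gamma_i)$ in probability. \qed

\section{Uniform spanning tree: the Peano curves}\label{sec:peano}

It remains to treat polygons with one wired arc $A=(x_1x_2)$.

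\begin{proposition}\label{prop:peano}
In an admissible polygon with $N=1$, the Peano curve converges in law to chordal $\SLE_8$ in $\U$ from $x_2$ to $x_1$.
\end{proposition}

We first deduce the second theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The induction of Section~\ref{subsec:proof} ends with $N$ admissible polygons, each with one wired arc. Their Riemann maps converge uniformly, by (C). Given the branches, the trees in these polygons are independent USTs, and their Peano curves are the $\eta_k^\delta$. Proposition~\ref{prop:peano} gives the convergence in $\ov\U$. Uniform convergence of $\psi_\delta$ transfers it to the plane. The last assertion follows from~\cite[Corollary~2.4]{Pom}.
\end{proof}

\subsection{The branch from an interior point}

\begin{lemma}\label{lem:radial}
Let $N=1$ and $z^\delta\to z\in\U$. The path of the tree from $z^\delta$ to $A$ converges in law, and the limit law depends only on $x_1,x_2,z$. The limit is simple and meets $\partial\U$ only at its end. The law of this end has no atoms. Almost surely, the curve misses any given point other than $z$.
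\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tight}, we may take a subsequential limit. Let $\gamma$ be its time-reversal. It runs from $\ov A$ to $z$, does not return to $\ov A$, and has no double point in $\U$. We identify points of $\ov\U$ with their images under $\varphi$.

\emph{Starting point.} The probability that the path from $x$ ends in a given subarc of $A$ is a bounded harmonic function of $x$. Apply Lemma~\ref{lem:compact} and reflect across the free arc. The starting point $w$ of $\gamma$ is then seen to be distributed as harmonic measure from $z$ in $\widehat\C\setminus[y_1,y_2]$. This law has no atoms.

\emph{Observable.} Put $Q(x)=\sqrt{\Pi(x)}/(x-w)$. It is positive on the free arc. In the setting of Section~\ref{subsec:poisson}, Lemmas~\ref{lem:compact} and~\ref{lem:poisson} show that $P^\delta/P^\delta(z^\delta)$ has subsequential limits, locally uniformly in $\ov\U\setminus\{w\}$. After reflection, each limit is a positive harmonic function in $\widehat\C\setminus[y_1,y_2]$. It is symmetric under conjugation and vanishes on the boundary except at $w$. So it equals $\Re Q/\Re Q(z)$.

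Let $\omega=(\omega_0,\ldots,\omega_{n+1})$ be a simple path from $A$. Let $P_n$ be the Green function with pole $\omega_{n+1}$ in the polygon slit along $\omega[0,n]$. For a vertex $x$ not on $\omega$, the reversed path from $x$ to $A$ begins with $\omega$ with probability
\[
\PP\big[\omega[0,n]\subset\LT\big]\;c(\omega_n\omega_{n+1})\,P_n(x).
\]
Hence $P_n(x)/P_n(z^\delta)$ is a likelihood ratio, as in~\cite{LSW}. We take $x$ to converge to a point of the open free arc.

Let $\tau_\eps$ be the first time at which no connected subset of $\ov\U$ containing $z$ and the free arc has distance more than $\eps$ from the curve. As $\eps\to0$, these times increase to the hitting time $\tau$ of $z$ or of the free arc. Before $\tau_\eps$, push such a set slightly into $\U$ and apply the Harnack inequality along it. This shows that $P_n(x)$ and $P_n(z^\delta)$ are comparable, with a constant independent of $\delta$, $n$ and $\omega$. So the likelihood ratio is a bounded martingale up to $\tau_\eps$. Passing to the limit as in Step~1 of Section~\ref{subsec:sde}, we find that
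\[
M_t(x)=\frac{Q_t(g_t(x))}{Y_t},\qquad\text{where }Y_t=\Re Q_t(g_t(z)),
\]
is a local martingale on $[0,\tau)$, for each real $x$ in the open free arc.

\emph{Driving function.} The ratio $M_t(x)/M_t(x')$ is a nonconstant M\"obius function of $W_t$ with $C^1$ coefficients. So $W$ is a semimartingale. Put $\beta=1/(g_t(x)-W_t)$ and $b_t=-\sum_{k=1}^21/(W_t-g_t(y_k))$. Then~\eqref{eq:ito} gives
\[
\frac{\ud M}{M}=Y\,\ud(1/Y)+\beta\big(\ud W-b_t\,\ud t-\ud\langle W,\log Y\rangle\big)+\beta^2\big(\ud\langle W\rangle-2\,\ud t\big).
\]
Three choices of $x$ give three distinct values of $\beta$. Hence each of the three coefficients is the differential of a local martingale. Therefore, on $[0,\tau)$,
\begin{equation}\label{eq:radial}
\ud W_t=\sqrt2\,\ud B_t+\Big(b_t+\frac2{Y_t}\Re\frac{Q_t(g_t(z))}{g_t(z)-W_t}\Big)\ud t.
\end{equation}

Suppose that $\gamma(\tau)$ lies on the free arc. For one of countably many choices of $\varphi$, the point $\infty$ lies on the boundary of the component of $\HH\setminus\gamma[0,\tau]$ containing $z$, and exactly one of $y_1,y_2$ is swallowed. Let $y'$ be the other one. At time $\tau$, the process $Y$ tends to the real part of the principal square root of $(g_\tau(z)-g_\tau(y'))/(g_\tau(z)-W_\tau)$, which is positive. So~\eqref{eq:bessel} holds with bounded $\theta$, and this event has probability zero.

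Thus $\tau$ is the hitting time of $z$, which is the lifetime of the solution of~\eqref{eq:radial}. This determines the law of $\gamma$. Before $\tau$, this law is locally absolutely continuous with respect to chordal $\SLE_2$, which almost surely misses any given point~\cite{RS}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:peano}}

Fix a dense sequence of distinct points $z_1,z_2,\ldots$ in $\U$. Near each $z_j$, choose a vertex $v_j$ and a face $f_j$ containing it. The Peano curve runs between $\LT$ and the dual tree $\LT^*$, and passes exactly once between $v_j$ and $f_j$. This orders $z_1,\ldots,z_n$. Add $x_2$ as the first point and $x_1$ as the last, each with its adjacent primal and dual boundary vertices.

Let $L_n^\delta$ be the polygonal line through these points in order. Let $\Delta_n^\delta$ be the largest diameter of a piece of the Peano curve between consecutive points. Let $D_n^\delta$ be the largest diameter of a path of $\LT$ between the vertices of two consecutive points. Define $D_n^{*\delta}$ in the same way for $\LT^*$, which is taken to contain the free arc, drawn just outside the disc. Then, for fixed $n$,
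\begin{equation}\label{eq:trap}
\dist(\eta^\delta,L_n^\delta)\le\Delta_n^\delta+o(1),\qquad D_n^\delta-o(1)\le\Delta_n^\delta\le D_n^\delta+D_n^{*\delta}+o(1).
\end{equation}
The first bound is clear. The second holds because the contour between two vertices passes along the tree path between them. For the third, the primal and dual paths between two consecutive points, closed up by two short segments, form a Jordan curve. The Peano curve crosses it only at these segments and has both ends outside it. So the piece between the two points lies inside.

Run Wilson's algorithm from $v_1,\ldots,v_n$. At each step, apply (C) and Lemma~\ref{lem:radial} in the slit polygon. In the limit, each new point is off the earlier branches. Each new branch is simple and meets the earlier ones and $\partial\U$ only at its end, which is not an earlier leaf or junction. Hence the subtree spanned by $A$ and $v_1,\ldots,v_n$ converges in law as an embedded plane tree, and the $v_j$ are leaves with probability tending to $1$. This plane tree determines the order. So $(L_n^\delta,D_n^\delta)$ converges in law, and \emph{the limit is the same for all admissible polygons with the given $x_1,x_2$}.

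The tree $\LT^*$ is the UST of the dual network with the free arc wired, apart from the pendant edges dual to $A$. The conductances added to complete the dual network can be taken so small that they change this law by $o(1)$ in total variation. The completed dual is admissible. So $D_n^{*\delta}$ has the limit law of $D_n^\delta$ for the polygon with the two arcs exchanged.

Now take as a reference the square lattice approximations of $\U$. By~\cite[Theorem~1.3]{LSW}, their Peano curves converge in law to $\SLE_8$. Almost surely, for every nontrivial time interval there is an open disc that $\SLE_8$ visits during this interval and at no other time. Indeed, the hulls $K_t$ exhaust the half-plane, so one of them has interior. Scaling, Blumenthal's law and the Markov property then show that $K_t\setminus K_s$ has interior for all rational $s<t$.

Divide time into finitely many intervals with small images, and choose such a disc for each. Once $z_1,\ldots,z_n$ meet all these discs, every piece of the discrete Peano curve is small, for small $\delta$. So the reference sequence satisfies
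\begin{equation}\label{eq:small}
\lim_{n\to\infty}\limsup_{\delta\to0}\PP[\Delta_n^\delta>\eps]=0\qquad\text{for every }\eps>0.
\end{equation}
By~\eqref{eq:trap}, the limit laws of $D_n^\delta$ concentrate at $0$ as $n\to\infty$. The same holds for $D_n^{*\delta}$, using a reference sequence with the arcs exchanged. By~\eqref{eq:trap} again,~\eqref{eq:small} holds for every admissible polygon.

Thus, for every admissible polygon and large $n$, the Peano curve is close to $L_n^\delta$ with high probability. The limit law of $L_n^\delta$ is the same as for the reference sequence, and it tends to $\SLE_8$ as $n\to\infty$. Hence the Peano curve converges to $\SLE_8$. \qed

\end{document}
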